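\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Short Proof of Shook's Degree Sequence Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_1$ and $G_2$ be graphs on $n$ vertices with maximum degrees $\Delta_1$ and $\Delta_2$. Shook proved that, apart from four explicit exceptions, some graph with the degree sequence of $G_1$ packs with $G_2$ whenever
\[(\Delta_1+1)(\Delta_2+1)\leq n+1+\min\{\Delta_1,\Delta_2\},\]
and that $\Delta_2-1$ may be added to the right side if the positive degrees of $G_1$ are not all equal. We give a short proof of the whole theorem, including the list of exceptions. For $\Delta_1\geq 3$ the proof uses only local changes to a realization and double counting. It also shows, for $\Delta_1\geq 3$, that $n>\Delta_1(\Delta_2+1)$ is always sufficient.
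\end{abstract}

\section{Introduction}
Our graphs are finite and simple. We write $N_G(v)$ for the neighborhood of a vertex $v$ in a graph $G$, $N_G[v]$ for $N_G(v)\cup\{v\}$, and $N_G(Y)$ for the union of the sets $N_G(v)$ over $v\in Y$. Note that $N_G(Y)$ may meet $Y$. The complement of $G$ is $\overline{G}$, and $G^+$ is obtained from $G$ by deleting its isolated vertices. The complete graph, the edgeless graph, and the cycle on $k$ vertices are $K^k$, $I^k$, and $C^k$. The complete bipartite graph with two parts of size $k$ is $K^{k,k}$, and $kG$ consists of $k$ disjoint copies of $G$.

Sections~\ref{sec:BEC} and~\ref{sec:sequences} give the background. In Section~\ref{sec:contributions} we state the theorem and compare our argument with the original one. The proof is in Section~\ref{sec:proof}.

\subsection{The BEC Conjecture}\label{sec:BEC}
Two graphs of the same order \emph{pack} if the complement of one contains a copy of the other. Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Catlin} proposed the following condition.

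\begin{conjecture}[BEC conjecture]
Any two $n$-vertex graphs whose maximum degrees satisfy $(\Delta_1+1)(\Delta_2+1)\leq n+1$ pack.
\end{conjecture}

Sauer and Spencer \cite{SS} showed that $2\Delta_1\Delta_2<n$ suffices, and Kaul and Kostochka \cite{KK} found the pairs with $2\Delta_1\Delta_2=n$ that do not pack. Aigner and Brandt \cite{AB} settled the conjecture for $\Delta_1\leq 2$. In recent preprints, Kim and Liu \cite{KL} announce an asymptotic version, and Lin and Yang \cite{LY} treat bounded $\Delta_1$ and sufficiently large $n$.

\subsection{Degree Sequence Packing}\label{sec:sequences}
Let $\pi(G)$ be the degree sequence of $G$, taken up to order and with zeros included. A graph $H$ with $\pi(H)=\pi$ is a \emph{realization} of $\pi$, and $\pi$ is \emph{graphic} if it has one.

\begin{definition}
A graphic sequence packs with a graph $G_2$ if it has a realization on $V(G_2)$ that shares no edge with $G_2$.
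\end{definition}

Csaba and V\'as\'arhelyi \cite{CV} considered this notion for long sequences with bounded positive terms. The related problem of packing two sequences, with the degree of each vertex prescribed, is studied in \cite{Busch,DFJS}. Shook \cite{Shook} proved the degree sequence version of the BEC conjecture for every $n$, under a weaker hypothesis than that of the conjecture. We know of no other proof of his theorem.

\section{Our Contributions}\label{sec:contributions}
Our aim is a simpler proof of the following result.

\begin{theorem}[Shook {\cite[Theorem 3]{Shook}}]\label{thm:main}
Let $G_1$ and $G_2$ be $n$-vertex graphs with maximum degrees $\Delta_1$ and $\Delta_2$. Put $g=0$ if $G_1^+$ is regular and $g=\Delta_2-1$ otherwise, and suppose that
\begin{equation}\label{eq:main}
(\Delta_1+1)(\Delta_2+1)\leq n+1+\min\{\Delta_1,\Delta_2\}+g.
\end{equation}
Then $\pi(G_1)$ packs with $G_2$, except in the following cases:
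\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} $G_1=C^5\cup K^1$ and $G_2=2K^3$;
\item\label{F2} $G_1=K^{\Delta_1+1}\cup I^{\Delta_1\Delta_2-1}$ and $G_2=\Delta_1K^{\Delta_2+1}$, where $\Delta_2\leq\Delta_1$;
\item\label{F3} $G_1=\Delta_2K^2$ and $G_2=K^{\Delta_2,\Delta_2}$, where $\Delta_2$ is odd;
\item\label{F4} $G_1=\Delta_2K^2$ and $G_2$ contains $K^{\Delta_2+1}$.
\end{enumerate}
\end{theorem}

For $\Delta_1\leq 2$ this follows quickly from classical theorems on matchings and cycles, and that is where \ref{F1}, \ref{F3}, and \ref{F4} arise. For $\Delta_1\geq 3$ we prove a slightly stronger statement from first principles.

\begin{theorem}\label{thm:core}
Let $a\geq 3$, and let $G_2$ be an $n$-vertex graph with maximum degree $b\geq 1$, where
\begin{equation}\label{eq:core}
n\geq (a-1)b+\max\{a,b\}+1.
\end{equation}
Let $\pi$ be a graphic sequence of length $n$ whose terms are at most $a$. If the least positive term of $\pi$ is $a$, assume also that either $n>a(b+1)$, or $n=a(b+1)$ and $b\leq a$. Then $\pi$ packs with $G_2$, unless $\pi=\pi(K^{a+1}\cup I^{ab-1})$ and $G_2=aK^{b+1}$.
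\end{theorem}

In particular, $n>\Delta_1(\Delta_2+1)$ suffices whenever $\Delta_1\geq 3$. This improves (\ref{eq:main}) when $G_1^+$ is regular and $\Delta_2\geq\Delta_1+2$. The exceptional pair shows that this bound cannot be lowered.

We keep the framework of \cite{Shook}. By induction there is a realization $H$ in which every edge shared with $G_2$ contains one vertex $y$ of least positive degree, and we minimize the number of shared edges. Our Claims~\ref{cl:exists}, \ref{cl:dominate}, and \ref{cl:moves}(a),(b) are versions of Claims 3.3, 3.4, 3.8, and 3.9 of that paper, and we reprove them. When $y$ is a leaf we also borrow two of Shook's ideas: moving the conflict to a vertex with many leaf neighbors, and then giving the role of that vertex to another one.

The main difference is in the treatment of the isolated vertices of $H$. In \cite{Shook} they are controlled by repeatedly rebuilding $H$ along alternating trails. This requires Claim 3.5 there, the longest part of the proof, and an extremal choice with five levels. We need neither. Instead, we pick one vertex $q$ that is not adjacent to $y$ and move the neighborhood of $y$ into that of $q$ in a single step, even if this creates new conflicts (Claim~\ref{cl:available}). The new neighbors of $y$ must dominate the isolated vertices in $G_2$, while a single count (Claim~\ref{cl:count}) forces them to spend edges of $G_2$ elsewhere. These two claims drive all the cases in which $y$ is not a leaf.

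\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The next three theorems are the only results that we quote, and we use them only for $\Delta_1\leq 2$.

\begin{theorem}[Dirac \cite{Dirac}]\label{thm:Dirac}
A graph on $n\geq 3$ vertices with minimum degree at least $n/2$ has a Hamiltonian cycle. Consequently, minimum degree at least $(n-1)/2$ gives a Hamiltonian path.
\end{theorem}

\begin{theorem}[Bondy \cite{Bondy}]\label{thm:Bondy}
A Hamiltonian graph with $n$ vertices and at least $n^2/4$ edges either is $K^{n/2,n/2}$ or has a cycle of every length from $3$ to $n$.
\end{theorem}

\begin{theorem}[Tutte--Berge formula \cite{Berge}]\label{thm:Berge}
If a maximum matching of a graph $F$ misses $d$ vertices, then for some $t\geq 0$ we can delete $t$ vertices from $F$ so as to leave $t+d$ components of odd order.
\end{theorem}

\subsection{Edge Exchanges and Vertex Interchanges}
Let $H$ be a graph on $V=V(G_2)$, and put $G=H\cup G_2$. Edges of $H$ are \emph{red} and edges of $G_2$ are \emph{blue}. A pair of distinct vertices is \emph{bad} if it has both colors and \emph{free} if it has neither. To \emph{exchange} some red edges for some pairs that are not red is to delete the former from $H$ and add the latter. To \emph{interchange} two vertices is to swap their labels in $H$. Neither operation changes $G_2$.

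We use the following observation, familiar from the Havel--Hakimi argument \cite{Hakimi,Havel}.
\begin{equation}\label{eq:private}
\text{If $ys\in E(H)$, $w\notin N_H[y]$, and $\deg_H(w)\geq\deg_H(s)$, then $N_H(w)\not\subseteq N_H[s]$.}
\end{equation}
Indeed, $N_H(w)-\{s\}$ is at least as large as $N_H(s)-\{w\}$, and only the second set contains $y$.

\subsection{Beginning of the Proof}
We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:core}. Let $a=\Delta_1$, $b=\Delta_2$, and $m=|V(G_1^+)|$. We may assume that $a,b\geq 1$. Condition (\ref{eq:main}) says that
\[n\geq ab+\max\{a,b\}-g.\]
For $a\geq 3$ this implies the hypotheses of Theorem~\ref{thm:core}, whose exception is then \ref{F2}. For $a\leq 2$ there are three cases.

\medskip\noindent\emph{$G_1$ has a leaf and $n\geq 2b+1$.} This includes the case in which $a=2$ and $G_1^+$ is not regular. The number of leaves is even, so $\pi(G_1)$ is realized by a disjoint union of one path, a matching, and isolated vertices. This realization fits inside the Hamiltonian path of $\overline{G_2}$ given by Theorem~\ref{thm:Dirac}.

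\medskip\noindent\emph{$G_1^+$ is $2$-regular.} Here $n\geq\max\{2b+2,3b\}$, so $\overline{G_2}$ has minimum degree at least $n/2$. By Theorems~\ref{thm:Dirac} and~\ref{thm:Bondy}, it contains $C^m$ unless $m$ is odd and $G_2=2K^{b+1}$. In that event $2b+2=n\geq 3b$, so $b\leq 2$. Then $m=3$ gives \ref{F2} and $m=5$ gives \ref{F1}.

\medskip\noindent\emph{$a=1$ and $n=2b$.} If there is no packing, then a maximum matching of $\overline{G_2}$ misses $d\geq n-m+2\geq 2$ vertices. Take $t$ from Theorem~\ref{thm:Berge}. Since $2t+d\leq n$, we have $t\leq b-1$. The minimum degree of $\overline{G_2}$ is $b-1$, so each remaining component has at least $b-t$ vertices. Hence
\[2b\geq t+(t+d)(b-t)\geq t+(t+2)(b-t)=2b+t(b-1-t).\]
Equality must hold throughout. Thus $d=2$, $m=n$, $t\in\{0,b-1\}$, and each odd component has exactly $b-t$ vertices. Now $t=0$ gives \ref{F3} and $t=b-1$ gives \ref{F4}.

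\subsection{Proof of Theorem~\ref{thm:core}}
Fix $a$ and $G_2$, and suppose that $\pi$ is a counterexample with as few positive terms as possible. Let $\delta$ be its least positive term.

\subsubsection{Near-Packings}
A \emph{near-packing} is a pair $(H,y)$ such that $H$ realizes $\pi$ on $V$, $\deg_H(y)=\delta$, and every bad pair contains $y$.

\begin{claim}\label{cl:exists}
There is a near-packing.
\end{claim}
\begin{proof}
In a realization $F$ of $\pi$, choose a vertex $y$ of degree $\delta$ and a vertex $w\neq y$ of maximum degree. We may assume that $yw\in E(F)$. Otherwise take $s\in N_F(y)$, use (\ref{eq:private}) to find $z\in N_F(w)-N_F[s]$, and exchange $ys,wz$ for $yw,sz$.

Let $F'$ be obtained by deleting the edges at $y$. Either $F'$ has no vertex of degree $a$, or $w$ has degree $a-1>0$ in $F'$. So $a$ is not the least positive term of $\pi(F')$, and by minimality some realization $H'$ of $\pi(F')$ has no bad pair. Relabel $F$ so that every vertex has the same degree in $F'$ as in $H'$. Then $y$ is isolated in $H'$, and adding the deleted edges to $H'$ gives a near-packing.
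\end{proof}

\begin{claim}\label{cl:dominate}
In a near-packing $(H,y)$, the vertex $y$ and all isolated vertices of $H$ have blue neighbors in $N_H(y)$.
\end{claim}
\begin{proof}
Let $l$ be one of these vertices. After we interchange $y$ and $l$, the bad pairs are exactly the blue edges between $l$ and $N_H(y)$. There is at least one, since $\pi$ does not pack.
\end{proof}

A near-packing is \emph{optimal} if no near-packing has fewer bad pairs. In particular, every near-packing with just one bad pair is optimal.

\subsubsection{Preliminary Setup and Supporting Claims}
Let $(H,y)$ be any optimal near-packing, and let $xy$ be a bad pair. Put $X=V(H^+)$. We write $f(v)=\deg_H(v)$, and we let $e(v)$ be the number of blue neighbors of $v$ in $X$. For a set $Y$, $f(Y)$ and $e(Y)$ denote the corresponding sums. We partition $V$ into the four sets
\[S=N_H(y),\qquad Z=(N_{G_2}(y)\cap X)-S,\qquad Q=X-N_G[y],\qquad L=(V-X)\cup\{y\},\]
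and we also define
\[U=X-N_G[x],\qquad A=N_H(U)-\{y\},\qquad \gamma=n-a-\delta b.\]
Because $xy$ has both colors, $|Z|\leq b-1$ and $|N_G[x]|\leq f(x)+b$.

\begin{claim}\label{cl:moves}
The following hold for every $q\in Q$.
\begin{enumerate}[label=(\alph*)]
\item The vertex $q$ has no red neighbor in $U$. That is, $N_H(q)\subseteq N_G[x]$.
\item No free pair joins $N_H(q)$ to $N_H(U)$.
\item There are no $v\in N_H(q)$ and $u\in U$ with $f(v)=f(u)+1$.
\item If $f(q)<f(x)$, then $N_G[q]$ contains more than $f(q)$ vertices of $N_H(x)-\{y\}$. In particular, $f(q)\neq f(x)-1$.
\end{enumerate}
\end{claim}
\begin{proof}
If one of the statements fails, we make an exchange that deletes $xy$, adds only free pairs, and preserves both $\pi(H)$ and the degree of $y$. This contradicts optimality.

(a) If $uq$ is red and $u\in U$, exchange $xy,uq$ for $xu,qy$.

(b) Suppose that $u\in U$, that $ut$ and $vq$ are red, and that $tv$ is free. Exchange $xy,ut,vq$ for $xu,tv,qy$. The deleted edges are distinct because $u,q\notin\{x,y\}$, $t\neq v$, and, by (a), $t\neq q$. The added pairs are distinct because $t\notin\{x,u\}$ and $v,x\notin\{q,y\}$.

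(c) Exchange $xy,vq$ for $xu,qy$. This swaps the degrees of $u$ and $v$ and changes no other degree.

(d) If the first statement fails, then $qr$ is free for at least $f(x)-1-f(q)$ vertices $r\in N_H(x)-\{y\}$. Exchange $xr$ for $qr$ at exactly that many of them, and exchange $xy$ for $qy$. This swaps the degrees of $x$ and $q$. The second statement follows because $|N_H(x)-\{y\}|=f(x)-1$.
\end{proof}

By (a), the set $A$ misses $Q$, and it misses $x$ by definition. Therefore
\begin{equation}\label{eq:A}
A\subseteq (S-\{x\})\cup Z.
\end{equation}

Call a set $T$ of $\delta-1$ vertices \emph{available} if $T\cup\{x\}=N_{H'}(y)$ for some near-packing $(H',y)$ with the same isolated vertices as $H$. We do not require $(H',y)$ to be optimal. By Claim~\ref{cl:dominate}, every vertex outside $N_G[x]\cup U$ has a blue neighbor in $T$. These vertices lie outside $X$, so there are at most $(\delta-1)b-e(T)$ of them. Since $|N_G[x]|\leq a+b$, we obtain
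\begin{equation}\label{eq:available}
|U|\geq\gamma+e(T)\quad\text{for every available set $T$.}
\end{equation}

\begin{claim}\label{cl:available}
For every $q\in Q$ there is an available set in which each vertex is either a red neighbor of $q$ or a blue neighbor of $q$ lying in $S$.
\end{claim}
\begin{proof}
Let $S_0$ consist of those $s\in S-\{x\}$ for which $sq$ is free. The vertex $q$ has at least $\delta$ red neighbors, and at most $\delta-|S_0|$ of them lie in $S$. Hence we can choose distinct vertices $v_s\in N_H(q)-S$ for $s\in S_0$. For each $s\in S_0$, exchange $ys,qv_s$ for $yv_s,qs$. All degrees are preserved and every bad pair still contains $y$. The neighbors of $y$ other than $x$ now form the required set.
\end{proof}

\begin{claim}\label{cl:count}
Let $q\in Q$. Every $v\in N_H(q)-\{x\}$ satisfies
\begin{equation}\label{eq:degree}
|A|\leq e(v)+f(v)-2.
\end{equation}
Moreover, if $D\subseteq N_H(q)-\{x\}$ and $|D|\leq\delta-1$, then
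\begin{equation}\label{eq:count}
f(U)\leq f(A)-|A\cap S|+(\delta-1-|D|)-\sum_{v\in D}\bigl(|A|-e(v)\bigr).
\end{equation}
\end{claim}
\begin{proof}
By Claim~\ref{cl:moves}(a),(b), the set $N_G[v]\cap X$ contains the $|A|+2$ vertices of $A\cup\{x,q\}$. It contains one more, namely $v$ if $v\notin A$, and $y$ if $v\in A$. As it has at most $1+f(v)+e(v)$ vertices, (\ref{eq:degree}) follows.

Counting the red edges at $U$ from their other ends gives
\[f(U)=|U\cap S|+f(A)-\Lambda,\]
where $\Lambda$ is the number of ordered pairs $(t,w)$ such that $t\in A$, $w\notin U$, and $tw$ is red. There are $|A\cap S|$ such pairs with $w=y$.

Each $v\in D$ lies outside $U$ and is adjacent in $G$ to the following $|A|$ vertices: those of $A$ if $v\notin A$, and those of $(A-\{v\})\cup\{x\}$ if $v\in A$. At least $|A|-e(v)$ of these edges are red, and at least $|A|-e(v)+1$ are red if $vy$ is blue. Each red one gives a pair $(t,v)$ or $(v,x)$ counted by $\Lambda$, and all these pairs are distinct. So, if $j$ vertices of $D$ are blue neighbors of $y$, then
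\[\Lambda\geq |A\cap S|+j+\sum_{v\in D}\bigl(|A|-e(v)\bigr).\]

It remains to check that $|U\cap S|-j\leq\delta-1-|D|$. This is clear if $U\cap S=\emptyset$. Otherwise $y\in N_H(U)$, so $D\subseteq N_G(y)$ by Claim~\ref{cl:moves}(b). Then $j\geq|D-S|$, while $|U\cap S|\leq\delta-1-|D\cap S|$.
\end{proof}

\subsubsection{$\delta=1$}
In this case every near-packing is optimal. By Claim~\ref{cl:dominate} we have $U=V-N_G[x]$, so $|U|\geq n-a-b$. By (\ref{eq:core}), this number is positive and at least $(a-1)(b-1)$. Also $N_H(U)\subseteq Z$ by (\ref{eq:A}), and hence $b\geq 2$.

Let each $u\in U$ send weight $1/f(u)$ to each of its red neighbors. Some $t\in Z$ receives at least $a-1$. Then $t$ has at least $a-1$ red neighbors in $U$. At least $a-2$ of them are leaves of $H$, since otherwise $t$ would receive at most $(a-3)+3/2$. Choose a set $R_0$ of $a-2$ such leaves and one further red neighbor $u\in U$ of $t$. Exchanging $xy,ut$ for $xu,ty$ gives a near-packing with the bad pair $ty$. We pass to this near-packing and rename $t$ as $x$. Thus $R=N_H(x)-\{y\}$ consists of the $a-2$ leaves in $R_0$ and at most one other vertex, and $f(x)\geq 2$.

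Let $J=U\cap Q=V-(N_G[x]\cup N_G[y])$ and $W=N_H(J)$. By Claim~\ref{cl:moves}(a) and (\ref{eq:A}), we have $W\subseteq Z\cap N_G[x]$. So $|W|\leq b-1$, and $N_G[x]$ and $N_G[y]$ share at least $|W|+2$ vertices. Since $n\geq ab+1$,
\begin{align}
|J|&\geq ab+1-(f(x)+b)-(1+b)+|W|+2\notag\\
&=(a-2)(b-1)+|W|+a-f(x).\label{eq:J}
\end{align}
In particular, $J$ and $W$ are nonempty.

Every $r\in R_0$ has a blue neighbor outside $J$. If $r\in Z$, then $y$ is one. If $r\in Q$, then Claim~\ref{cl:moves}(d) gives one in $R$, because $x$ is the only red neighbor of $r$. Hence $r$ is adjacent in $G$ to at most $b-1$ vertices of $J$.

On the other hand, Claim~\ref{cl:moves}(d) shows that every $q\in J$ with $f(q)<f(x)$ is adjacent in $G$ to two vertices of $R$, and so to a vertex of $R_0$. There are therefore at most $(a-2)(b-1)$ such vertices $q$. By (\ref{eq:J}), at least $|W|$ vertices of $J$ have red degree at least $f(x)$. Using (\ref{eq:J}) again, together with $1\leq|W|\leq b-1$, we find that
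\begin{align*}
a|W|\geq f(J)&\geq |J|+(f(x)-1)|W|\\
&\geq a|W|+(f(x)-2)|W|+a-f(x)\geq a|W|+a-2.
\end{align*}
This is impossible, as $a\geq 3$.

\subsubsection{$2\leq\delta\leq a-2$}
Let $k=a-\delta\geq 2$. By (\ref{eq:core}),
\begin{equation}\label{eq:gammalarge}
\gamma\geq(k-1)b+1=(k-1)(b-1)+k.
\end{equation}
In particular, $n>\delta+(b-1)+\delta b$, so some vertex $q$ lies outside $S\cup Z\cup N_{G_2}(S)$. By Claim~\ref{cl:dominate}, $q\in Q$. Claim~\ref{cl:available} then gives an available set $T\subseteq N_H(q)-\{x\}$. From (\ref{eq:available}), and from (\ref{eq:count}) with $D=T$, we get
\[\delta\gamma+\delta e(T)\leq\delta|U|\leq f(U)\leq(k+1)|A|-|A\cap S|+e(T).\]
As $\delta\geq 2$, (\ref{eq:degree}) gives $(\delta-1)e(T)\geq|A|-a+2$. Together with (\ref{eq:A}), this yields
\begin{align*}
\delta\gamma&\leq k|A|-|A\cap S|+a-2\\
&\leq k(b-1)+(k-1)(\delta-1)+a-2=k(b-1)+\delta k-1.
\end{align*}
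This contradicts (\ref{eq:gammalarge}), because $\delta(k-1)\geq k$.

\subsubsection{$\delta\geq a-1$}
Now $\delta\geq 2$ and $k=a-\delta\in\{0,1\}$. The hypotheses of Theorem~\ref{thm:core} give
\begin{equation}\label{eq:gammasmall}
\gamma\geq k,\qquad \gamma\geq b-\delta\ \text{ if $k=1$},\qquad b\leq a\ \text{ if $\gamma=0$}.
\end{equation}
We also record that
\begin{equation}\label{eq:bluex}
\text{every $q\in Q$ has a red neighbor that is a blue neighbor of $x$.}
\end{equation}
Indeed, the positive degrees differ by at most one, so $f(q)\geq f(x)$ by Claim~\ref{cl:moves}(d). Then (\ref{eq:private}) gives a red neighbor of $q$ outside $N_H[x]$, and by Claim~\ref{cl:moves}(a) it lies in $N_G[x]$.

\begin{claim}\label{cl:blue}
For every optimal near-packing $(H,y)$ and bad pair $xy$, all pairs between $Q$ and $S-\{x\}$ are blue.
\end{claim}
\begin{proof}
Suppose that this fails at $q\in Q$.

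Assume first that $U=\emptyset$. By (\ref{eq:available}) and (\ref{eq:gammasmall}), $k=0$ and $e(T)=0$ for every available set $T$, including $S-\{x\}$. Let $w$ be the red neighbor of $q$ given by (\ref{eq:bluex}). Since $e(w)>0$ and $w\notin\{x,y\}$, we have $w\notin N_H[y]$. Take $s\in S-\{x\}$. As $H^+$ is regular, (\ref{eq:private}) gives a vertex $z\in N_H(w)-N_H[s]$, and $sz$ is free because $e(s)=0$. Exchanging $ys,wz$ for $yw,sz$ produces an available set that contains $w$, a contradiction.

So $U\neq\emptyset$. We next show that
\begin{equation}\label{eq:positive}
e(v)\geq 2-k\geq 1\quad\text{for all $v\in N_H(q)-\{x\}$.}
\end{equation}
If $U\not\subseteq S$, then $|A|\geq\delta$ and this follows from (\ref{eq:degree}). Otherwise take $s\in U\cap S$. By Claim~\ref{cl:moves}(a),(b), the set $N_G[v]\cap X$ contains the $f(s)+2$ vertices of $N_H(s)\cup\{x,q\}$. It contains one more, namely $s$ if $v\in N_H(s)$, and $v$ otherwise. Hence $\delta+3\leq 1+a+e(v)$, which is (\ref{eq:positive}).

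Let $T$ be the available set that Claim~\ref{cl:available} gives for $q$. Since $q$ has fewer than $\delta-1$ blue neighbors in $S-\{x\}$, some $v\in T$ is a red neighbor of $q$. Every other vertex of $T$ has a blue neighbor in $X$, either by (\ref{eq:positive}) or because $q$ is one. So (\ref{eq:available}) gives
\begin{equation}\label{eq:Ularge}
|U|\geq\gamma+e(v)+\delta-2\geq\delta.
\end{equation}
Since $|U\cap S|\leq\delta-1$, there is a vertex $u\in U-S$, and thus $|A|\geq\delta$. Put $\theta=|U|-|A|$. Combining (\ref{eq:Ularge}) first with (\ref{eq:degree}), and then with (\ref{eq:count}) for $D=\{v\}$, we obtain
\begin{align}
\theta&\geq\gamma+\delta-f(v)\geq 0,\label{eq:theta}\\
f(U)-f(A)&\leq\theta-\gamma-|A\cap S|.\label{eq:volume}
\end{align}

If every vertex of $U$ has red degree $a$, then $f(U)-f(A)\geq a\theta\geq\theta$. So (\ref{eq:volume}) forces $\gamma=0$ and $A\subseteq Z$. But then (\ref{eq:gammasmall}) gives $a=\delta\leq|A|\leq b-1<a$.

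Therefore $k=1$ and some vertex of $U$ has red degree $\delta$. By Claim~\ref{cl:moves}(c), every vertex of $N_H(Q)$ has red degree $\delta$. In particular, $\theta\geq\gamma\geq 1$ by (\ref{eq:theta}). Let $A^*$ be the set of vertices in $A-U$ with red degree $a$. This is a proper subset of $(A\cap S)\cup Z$, since it omits $u$ if $u\in Z$, and it omits the red neighbors of $u$ if $u\in Q$. Hence
\[f(U)-f(A)=f(U-A)-f(A-U)\geq\delta\theta-|A^*|\geq\delta\theta-|A\cap S|-(b-2).\]
With (\ref{eq:volume}) and (\ref{eq:gammasmall}), this gives $(\delta-1)\theta\leq b-2-\gamma\leq\delta-2$, which contradicts $\theta\geq 1$.
\end{proof}

\begin{claim}\label{cl:z}
Some $z\in Z\cup Q$ has at most $\delta-2$ blue neighbors in $S$.
\end{claim}
\begin{proof}
If not, then Claim~\ref{cl:dominate} gives $|L|+(\delta-1)|Z\cup Q|\leq\delta b$. Since $n=\delta+|Z\cup Q|+|L|$, this says that
\[\gamma\leq-k-(\delta-2)|Z\cup Q|.\]
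By (\ref{eq:gammasmall}), $\gamma=k=0$. Then $\delta=a\geq 3$, so $Z\cup Q=\emptyset$. Thus $n=a(b+1)$ and $H=K^{a+1}\cup I^{ab-1}$.

The set $S$ is a red clique without bad pairs, so it is independent in $G_2$. The $a$ sets $N_{G_2}[s]$ with $s\in S$ cover $V$, so they are disjoint and have $b+1$ vertices each. If one of them contained two vertices that are not adjacent in $G_2$, these two and $S-\{s\}$ would form an independent set of size $a+1$ in $G_2$, and $\pi$ would pack. Hence $G_2=aK^{b+1}$. This is the exception in Theorem~\ref{thm:core}, contrary to the choice of $\pi$.
\end{proof}

Fix such a vertex $z$. Every $l\in L$ has at least two blue neighbors in $S\cup\{z\}$. To see this, recall that $l$ has at least one in $S$. If it has exactly one, then interchanging $y$ and $l$ gives a near-packing with a single bad pair, which is optimal. Claim~\ref{cl:blue} for this near-packing shows that $z$ is not in its set $Q$, so $lz$ is blue.

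Suppose that $\delta\geq 3$ or $Q=\emptyset$. By Claim~\ref{cl:blue}, every vertex of $Q\cup L$ now has two blue neighbors in $S\cup\{z\}$. Therefore
\[n=|S|+|Z|+|Q\cup L|\leq\delta+(b-1)+\frac{(\delta+1)b}{2}=\delta-1+\frac{(\delta+3)b}{2}.\]
For $\delta\geq 3$ this gives $n<\delta+\delta b$, contrary to $\gamma\geq 0$. For $\delta=2$ it gives $n\leq 1+5b/2$, whereas $n\geq 3b+1$ by (\ref{eq:core}).

Finally, suppose that $\delta=2$ and $Q\neq\emptyset$, and write $S=\{x,s\}$. Every vertex of $L$ has a blue neighbor in $S$, and every vertex of $Q$ is a blue neighbor of $s$. By (\ref{eq:bluex}), $x$ also has a blue neighbor outside $L$. So $|L|+|Q|+1\leq 2b$, and
\[n\leq 2+(b-1)+(2b-1)=3b.\]
This again contradicts (\ref{eq:core}). Theorems~\ref{thm:core} and~\ref{thm:main} are proved. \qed

\end{document}
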